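\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),noitemsep}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Exact information-theoretic thresholds in clustering, sparse PCA,\\ and submatrix localization}
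\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider three models of a low-rank signal in Gaussian noise for which Banks, Moore, Vershynin, Verzelen and Xu bounded the information-theoretic threshold from above and below. In each model, and for all parameters, we show that detection and reconstruction have the same threshold, and we express it as a minimization over one real variable. We then decide exactly when it equals the spectral threshold. For a Gaussian mixture with $k$ clusters and $\alpha$ points per dimension, this happens if and only if $k\le 4+2\sqrt\alpha$, as predicted by Lesieur et al. For submatrix localization it happens if and only if $k\le4$, and for sparse PCA if and only if the density of the signal is at least a critical value. As $k\to\infty$ the clustering threshold is asymptotic to $2\sqrt{k\log k/\alpha}$, which proves a conjecture of Banks et al. Below the threshold the log likelihood ratio is asymptotically Gaussian, and the proof of this also settles a conjecture of El Alaoui and Jordan. None of our arguments uses numerical verification.
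\end{abstract}

\noindent{\small{\em Keywords\/}: clustering, contiguity, information-theoretic thresholds, sparse PCA, submatrix localization}

\section{Introduction}

A basic task in high-dimensional statistics is to find a structured matrix of low rank hidden in noise. In the \emph{planted model} $\P$ we observe
\begin{equation}\label{eq:model}
X=M+W,
\end{equation}
where $M$ is a random matrix of fixed rank drawn from a known prior, and $W$ is independent Gaussian noise. In the \emph{null model} $\Q$ we observe $X=W$. The dimensions of $X$ are proportional to $n$, and $\E\|M\|_F^2$ is of order $n$. At this scale $M$ cannot be estimated consistently, so, following Banks et al.~\cite{BMVVX}, we ask for less.

\begin{definition}[Detection]
Detection is possible if there are events $E_n$, determined by $X$, with $\P(E_n)\to1$ and $\Q(E_n)\to0$.
\end{definition}

\begin{definition}[Reconstruction]
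Reconstruction is possible if some estimator $\hat M(X)$ satisfies $\E\|\hat M\|_F^2=O(n)$ and $\liminf_n n^{-1}\E\Tr M^\dagger\hat M>0$.
\end{definition}

Both tasks can be solved by PCA once the signal-to-noise ratio exceeds the \emph{spectral threshold}. An estimator that exploits the prior may succeed earlier. Banks et al.\ used first and second moments to bound the point at which this happens in three problems: sparse PCA, submatrix localization, and Gaussian mixture clustering. Their bounds meet in certain limits and special cases. For clustering with many clusters they differ by a factor of $\sqrt2$.

Much has been learned since. Lelarge and Miolane~\cite{LM} and Miolane~\cite{Mio} proved the replica formula for the mutual information, which characterizes the reconstruction threshold through an optimization over positive semidefinite matrices. El Alaoui, Krzakala and Jordan~\cite{EKJ} showed that detection has the same threshold when $M$ is symmetric, has rank one, and has a bounded i.i.d.\ prior. To our knowledge, three questions have remained open. Does detection have the same threshold in higher rank, or for rectangular matrices? Is the matrix optimization solved by a multiple of the identity, as assumed in the physics literature~\cite{LKZ,Les}? And for exactly which parameters is the spectral threshold optimal?

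In this paper we answer these questions for all three problems. The main result is Theorem~\ref{thm:gmm} on clustering. We take the replica formulas of~\cite{LM,Mio} as our starting point, and add a general criterion for contiguity, a reduction to one variable, and a differential inequality for the $k$-ary Gaussian channel. Two matters are not treated. We prove nothing about computational hardness, and we decide what happens exactly at the threshold only in the cases listed in Theorem~\ref{thm:LR}(2). The results are stated in \S2, the methods are explained in \S3, and the proofs are in \S4.

\section{Models and results}

All three thresholds are expressed through a channel of fixed dimension. Let $\xi\in\R^d$ be a bounded random vector with mean zero and identity covariance, and let $Z\sim\calN(0,I_d)$ be independent of it. For $t\ge0$ put
\begin{equation}\label{eq:psi}
\psi(t)=\frac1d\,\KL\big(\sqrt t\,\xi+Z\,\big\|\,Z\big),\qquad
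F(t)=\frac1d\,\E\big\|\E[\xi\mid\sqrt t\,\xi+Z]\big\|^2 ,
\end{equation}
where the divergence is between the laws of the two vectors. We need two choices of $\xi$.
\begin{itemize}[noitemsep]
\item We write $\psi_\gamma,F_\gamma$ when $d=1$ and $\xi$ equals $\pm\gamma^{-1/2}$ with probability $\gamma/2$ each, and $0$ otherwise.
\item We write $\psi_k,F_k$ when $d=k-1$ and $\xi$ is uniform on the $k$ vectors $\sqrt k\,(e_j-\one/k)$, regarded as points of $\one^\perp\cong\R^{k-1}$.
\end{itemize}
The models below are those of~\cite{BMVVX}. As there, we ignore rounding of the support size and the block sizes, and all parameters are fixed as $n\to\infty$. We call a value of the signal-to-noise ratio \emph{the threshold} if detection and reconstruction are both possible above it and both impossible below it.

\subsection{Sparse PCA}

Here $M=(\lambda/\sqrt n)\,vv^\dagger$, where $v$ is uniform among the vectors in $\{0,\pm\gamma^{-1/2}\}^n$ with $\gamma n$ nonzero entries. The noise is a Wigner matrix: it is symmetric, with independent $\calN(0,1)$ entries above the diagonal and $\calN(0,2)$ entries on it. The spectral threshold is $\lambda=1$.

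\begin{theorem}\label{thm:pca}
For $0<\gamma\le1$ let
\[
\lambda_c(\gamma)=\inf_{t>0}\frac{t}{2\sqrt{\psi_\gamma(t)}}\,.
\]
\begin{enumerate}
\item The threshold is $\lambda_c(\gamma)$.
\item The function $\lambda_c(\gamma)^{-2}$ is convex. There is a $\gamma^*\in(0.054,0.6]$ such that $\lambda_c=1$ on $[\gamma^*,1]$, while $\lambda_c$ is strictly increasing and less than $1$ on $(0,\gamma^*)$.
\end{enumerate}
\end{theorem}

Part (1) is known for the i.i.d.\ version of this prior~\cite{LM,EKJ}. Part (2) is the information-theoretic half of Conjecture~1 in~\cite{BMVVX}. Bounds such as those of~\cite{BMVVX,PWBM} give optimality of PCA for large $\gamma$ and suboptimality for small $\gamma$, and the value $\gamma^*\approx0.092$ is reported in~\cite{EKJ}. We have not found an earlier proof that the two regimes are separated by a single point.

\subsection{Submatrix Localization}

Let $\sigma:[n]\to[k]$ be a uniformly random partition into $k\ge2$ blocks of equal size, and let $Y_{ij}=\one_{\sigma(i)=\sigma(j)}$. The signal is $M=(\mu/\sqrt n)(Y-\J/k)$, where $\J$ is the all-ones matrix, and the noise is Wigner. The spectral threshold is $\mu=k$.

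\begin{theorem}\label{thm:sub}
Let
\[
\mu_c(k)=k\,\inf_{t>0}\frac{t}{2\sqrt{\psi_k(t)}}\,.
\]
\begin{enumerate}
\item The threshold is $\mu_c(k)$.
\item We have $\mu_c(k)=k$ for $k\le4$, and $\mu_c(k)<k$ for $k\ge5$.
\end{enumerate}
\end{theorem}

The bounds of~\cite{BMVVX} decide the comparison in (2) for $k=2$ and $k\ge11$. For $k=3$ and $4$ their lower bounds are about $2.50$ and $3.42$. The change of behavior after $k=4$ was predicted in~\cite{LKZ}, and it is familiar from the Potts model on trees and the sparse block model~\cite{Sly,MSS1,OAI3,OAI4}. For reconstruction, part (2) could also be deduced from~\cite{LM} and the computer-assisted inequalities of~\cite{Sly,MSS1}. The scalar formula and the statement about detection appear to be new for $k\ge3$.

\subsection{Gaussian Mixture Clustering}

Let $v_1,\dots,v_k$ be independent $\calN(0,\frac k{k-1}I_n)$ vectors with average $\bar v$. Let $m=\alpha n$, and let $\sigma:[m]\to[k]$ be a uniformly random partition into clusters of equal size. The $i$th row of the $m\times n$ matrix $M$ is $\sqrt{\rho/n}\,(v_{\sigma(i)}-\bar v)$, and $W$ has independent standard Gaussian entries. The spectral threshold is $\rho=(k-1)/\sqrt\alpha$. We use the increasing bijection
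\[
g:[0,1)\to[0,\infty),\qquad g(q)=-\log(1-q)-q .
\]

\begin{theorem}\label{thm:gmm}
For $k\ge2$ and $\alpha>0$ let
\[
\rho_c(k,\alpha)=(k-1)\,\inf_{t>0}\frac{t}{g^{-1}\big(2\alpha\psi_k(t)\big)}\,.
\]
\begin{enumerate}
\item The threshold is $\rho_c(k,\alpha)$.
\item We have $\rho_c=(k-1)/\sqrt\alpha$ if $k\le4+2\sqrt\alpha$, and $\rho_c<(k-1)/\sqrt\alpha$ if $k>4+2\sqrt\alpha$.
\item Let $k\to\infty$, with $\alpha$ allowed to depend on $k$. If $\alpha\le k^{1+o(1)}$, then $\rho_c\sim\rho_*=(k-1)x/\alpha$, where $x>0$ solves $x-\log(1+x)=2\alpha\log k/(k-1)$. In particular,
\[
\rho_c\sim2\sqrt{\frac{k\log k}{\alpha}}\qquad\text{whenever }\alpha=o(k/\log k).
\]
If $\alpha=k^{a+o(1)}$ with $1<a<2$, then
\[
\frac{\rho_c}{\log k}\to\begin{cases}2\big(\sqrt a-\sqrt{a-1}\big)^2&1<a\le4/3\\ 2-a&4/3\le a<2 .\end{cases}
\]
\end{enumerate}
\end{theorem}

For $k\ge3$, Banks et al.\ placed the threshold between $\sqrt{2(k-1)\log(k-1)/\alpha}$ and $2\sqrt{k\log k/\alpha}+2\log k$. They conjectured that it is asymptotic to $2\sqrt{k\log k/\alpha}$ for fixed $\alpha$. Part (3) proves this, and shows that the term $2\log k$ is not sharp when $\alpha=k^a$ with $a>1$. Bounds up to constants and logarithmic factors, valid when $k$ grows with $n$, are given in~\cite{EGV}.

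Part (2) was predicted by Lesieur et al.~\cite{Les}, whose normalization of $\rho$ differs from ours by a factor $k/(k-1)$. They found the number $4+2\sqrt\alpha$ by expanding the state evolution at its trivial fixed point. The difficulty is to exclude fixed points far from the trivial one, for all $k$ and $\alpha$ at once; their evidence for this was numerical.

\subsection{The likelihood ratio}

In each model let $\theta$ be the signal-to-noise ratio divided by the spectral threshold, and let $d$ be the rank of $M$:
\[
(\theta,d)=(\lambda,\,1),\qquad(\mu/k,\;k-1),\qquad\big(\rho\sqrt\alpha/(k-1),\;k-1\big).
\]
Write $\theta_c$ for the value of $\theta$ at $\lambda_c$, $\mu_c$ or $\rho_c$, and let $L=\dd\P/\dd\Q$.

\begin{theorem}\label{thm:LR}
\leavevmode
\begin{enumerate}
\item Let $\theta<\theta_c$ and $\Sigma=-\frac{d^2}2\log(1-\theta^2)$. Then $\log L$ converges in law to $\calN(-\Sigma/2,\Sigma)$ under $\Q$ and to $\calN(\Sigma/2,\Sigma)$ under $\P$. Hence $\P$ and $\Q$ are mutually contiguous, and the least sum of the two error probabilities of a test tends to $2\Pr[\calN(0,1)>\sqrt\Sigma/2]$.
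\item Suppose that $\gamma>\gamma^*$, $k\le4$, or $k\le4+2\sqrt\alpha$, according to the model. Then at the threshold $\theta=1$ itself, detection is possible and reconstruction is impossible.
\end{enumerate}
\end{theorem}

The proof also applies to the rectangular model of El Alaoui and Jordan~\cite{EJ}.

\begin{corollary}\label{cor:EJ}
Let $M=\sqrt{\beta/n}\,UV^\dagger$, where $U\in\R^m$ and $V\in\R^n$ are independent and $m/n\to\alpha$. Suppose each of them has i.i.d.\ bounded entries of mean zero and variance one, and $W$ has independent standard Gaussian entries. Let $\beta_c$ be the supremum of the $\beta$ for which $\KL(\P\|\Q)=o(n)$. If $\beta<\beta_c$, then $\alpha\beta^2<1$, and the conclusion of Theorem~\ref{thm:LR}(1) holds with $\Sigma=-\frac12\log(1-\alpha\beta^2)$.
\end{corollary}

By~\cite{Mio}, $\KL(\P\|\Q)=o(n)$ exactly where the replica formula vanishes. El Alaoui and Jordan conjectured that asymptotic normality holds throughout this phase. They proved it when $K_U^4K_V^4\alpha\beta^2<1$, where $K_U,K_V$ bound the entries. See~\cite{OMH} for rotationally invariant signals and~\cite{CL} for more general noise.

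\section{Proof techniques}

From now on $\inner{A}{B}$ is the inner product for which $W$ is a standard Gaussian vector. It is $\Tr A^\dagger B$ for rectangular noise and $\frac12\Tr AB$ for Wigner noise. For a square-integrable random vector $A$ and independent standard noise $W$, we write
\[
\calD(A)=\KL(A+W\,\|\,W).
\]
In particular $\calD(M)=\KL(\P\|\Q)$.

\subsection{From sublinear divergence to contiguity}

The replica formula tells us when $\calD(M)=o(n)$. This is far weaker than contiguity, but the gap can be closed if the same estimate holds for a slightly stronger signal. Let $M^1,M^2,M^3$ be independent copies of $M$, and put $u_{ij}=\inner{M^i}{M^j}$.

\begin{theorem}\label{thm:general}
Consider any sequence of models~\eqref{eq:model} with standard Gaussian noise, and assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\calD(t_0M)=o(n)$ for some $t_0>1$.
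\item $\sup_n\E\big[\e^{pu_{12}}\one_{u_{12}\le\eps n}\big]<\infty$ for some $p>1$ and $\eps>0$.
\item The conditional law of $(u_{13},u_{23})$ given $(M^1,M^2)$ converges weakly, in probability, to $\nu\otimes\nu$, where $\Lambda(z)=\log\int\e^{zu}\,\nu(\dd u)$ is finite on a neighborhood of $[0,1]$.
\end{enumerate}
Then $\log L$ converges in law to $\calN(-\Lambda(1)/2,\Lambda(1))$ under $\Q$ and to $\calN(\Lambda(1)/2,\Lambda(1))$ under $\P$.
\end{theorem}

Here is the idea. The likelihood ratio is an average over candidate signals $M'$. If we strengthen the true signal from $M$ to $t_0M$, every candidate with $\inner{M}{M'}>\eps n$ gains an exponentially large factor. By (H1) the whole average is still $\e^{o(n)}$, so these candidates were negligible to begin with. The remaining candidates are controlled by (H2), which is a purely local form of the second moment condition.

Discarding large overlaps is common to the conditional second moment method~\cite{BMVVX,PWBM}, to~\cite{EKJ}, and to the work of Mossel, Sly and Sohn~\cite{MSS2}. The last of these proves that detection and weak recovery have the same threshold in sparse block models, and it is the closest analogue of Theorem~\ref{thm:general}. To identify the limit, we show that planting a signal multiplies the likelihood ratio by an asymptotically constant factor. This is the size-bias property of the lognormal law~\cite{AGK}, and we finish with Stein's characterization of the Gaussian.

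\subsection{Reduction to one variable}

Let $\Xi$ be the matrix whose $i$th row is $v_i$ in sparse PCA, and $\sqrt k\,(e_{\sigma(i)}-\one/k)\in\one^\perp$ in the other two models. Each row has the law of $\xi$. The two symmetric models and the clustering model then take the forms
\begin{equation}\label{eq:forms}
M=\frac{\theta}{\sqrt n}\,\Xi\Xi^\dagger
\qquad\text{and}\qquad
M=\sqrt{\frac\beta n}\,\Xi G^\dagger,\quad \beta=\frac\rho{k-1}=\frac\theta{\sqrt\alpha},
\end{equation}
where $G$ is an $n\times d$ standard Gaussian matrix. Their potentials are, respectively,
\begin{equation}\label{eq:Phi}
\Phi(q)=\psi(\theta^2q)-\frac{\theta^2q^2}4\quad(0\le q\le1)
\qquad\text{and}\qquad
\Phi(q)=\alpha\psi(\beta q)-\frac{g(q)}2\quad(0\le q<1).
\end{equation}

\begin{proposition}\label{prop:KL}
In each of the three models, $\calD(M)/n\to d\max_q\Phi(q)$. This limit is zero if and only if $\theta\le\theta_c$. Moreover $\theta_c\le1$.
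\end{proposition}

The passage from matrices to scalars rests on the next inequality.

\begin{lemma}\label{lem:iso}
If $A$ is a positive semidefinite $d\times d$ matrix with eigenvalues $a_1,\dots,a_d$, then $\calD(A^{1/2}\xi)\le\sum_i\psi(a_i)$, with equality when $A$ is a multiple of the identity.
\end{lemma}

A reduction of this kind is known for vectors $\xi$ with i.i.d.\ coordinates~\cite{BKR}, and the matrix potential for $SO(2)$ synchronization is analyzed in~\cite{YWF}. Our argument needs only that the symmetries of $\xi$ act irreducibly.

\subsection{A differential inequality}

To compare $\theta_c$ with $1$ we need a bound on $F_k$ that is valid for all $t$ and exact to second order at $t=0$.

\begin{theorem}\label{thm:ode}
For $k\ge3$ and $t>0$,
\[
F_k'(t)\le1+(k-4)F_k(t),
\]
and the inequality is strict if $k\ge4$. Consequently, for $t>0$,
\begin{equation}\label{eq:Fbound}
F_k(t)<t\quad(2\le k\le4),\qquad F_k(t)<\int_0^t\e^{(k-4)x}\,\dd x\quad(k\ge4).
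\end{equation}
Moreover $F_k(t)=t+\frac{k-4}2t^2+o(t^2)$ as $t\to0$.
\end{theorem}

The expansion is known~\cite{Sly,LKZ}. The inequality $F_k(t)<t$ was proved with computer assistance by Sly~\cite{Sly} for $k=3$, and by Mossel, Sly and Sohn~\cite{MSS1} for $k=4$. In our proof the posterior is a normalized vector of independent lognormal weights. A Laplace transform removes the normalization and leaves an inequality between cumulants, which follows from a theorem of Thorin~\cite{Tho}.

\section{Proofs}

\subsection{Notation and preliminary lemmas}

We use the following standard facts about Gaussian channels~\cite{GSV,PP}. First, $\calD(A)=\frac12\E\|A\|^2-I(A;A+W)$. Second,
\begin{equation}\label{eq:immse}
\frac{\dd}{\dd r}\calD(\sqrt r\,A)=\frac12\,\E\big\|\E[A\mid\sqrt r\,A+W]\big\|^2 ,
\end{equation}
and the right side is nondecreasing in $r$. If coordinate $i$ is observed with its own signal-to-noise ratio $r_i$, the partial derivative in $r_i$ is half the second moment of the posterior mean of $A_i$. Third,
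\begin{equation}\label{eq:second}
\psi'=\frac F2,\qquad F'(t)=\frac1d\,\E\Tr\Big[\Cov\big(\xi\mid\sqrt t\,\xi+Z\big)^2\Big].
\end{equation}
Thus $0\le F\le1$, and $F(t)\sim t$ and $\psi(t)\sim t^2/4$ as $t\to0$. Finally, data processing gives, for every event $E$,
\begin{equation}\label{eq:entropy}
\P(E)\log\frac1{\Q(E)}\le\KL(\P\|\Q)+\log2 .
\end{equation}

\begin{lemma}\label{lem:stable}
For any coupling of $A$ and $B$, we have $|\calD(A)-\calD(B)|\le\max(\|A\|_{L^2},\|B\|_{L^2})\,\|A-B\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $L_A$ be the likelihood ratio of $A+W$ against $W$. The function $\log L_A$ is convex, and its gradient at $A+W$ is $\hat A=\E[A\mid A+W]$. Since $\KL(B+W\|A+W)\ge0$,
\[
\calD(B)\ge\E\log L_A(B+W)\ge\calD(A)+\E\inner{\hat A}{B-A}\ge\calD(A)-\|A\|_{L^2}\|A-B\|_{L^2}.
\]
Now exchange $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Only the simplex prior needs a proof. Let $\hat\xi=\E[\xi\mid\sqrt t\,\xi+Z]$. The symmetric matrix $\E\hat\xi\hat\xi^\dagger$ commutes with the irreducible action of $S_k$ on $\one^\perp$, so it equals $F(t)I$. Thus $\E\hat\xi_i^2=F(t)$ in every orthonormal basis.

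Work in an eigenbasis of $A$, and observe coordinate $i$ with signal-to-noise ratio $\min(a_i,t)$. As $t$ increases from $0$, the divergence of this channel increases from $0$ to $\calD(A^{1/2}\xi)$. At time $t$ the channel is a degraded version of $\sqrt t\,\xi+Z$, so the posterior mean of each coordinate has second moment at most $F(t)$. The divergence therefore grows at rate at most $\frac12F(t)\,|\{i:a_i>t\}|$. Integrating over $t$ gives $\sum_i\psi(a_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:KL}]
We first pass to independent rows. Draw a matrix $\Xi^0$ with i.i.d.\ rows, and correct its block sizes or its support size by changing as few rows as possible, chosen symmetrically at random. The result has the law of $\Xi$, and $O(\sqrt n)$ rows are changed on average. The corresponding signals satisfy $\E\|M-M^0\|^2=O(\sqrt n)$. In the symmetric models, setting the diagonal of $M^0$ to zero changes it by $O(1)$ in norm. By Lemma~\ref{lem:stable} these changes affect $\calD(M)$ by $O(n^{3/4})$.

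For a symmetric model with i.i.d.\ rows of finite variance, observed off the diagonal, the formula of Lelarge and Miolane~\cite[Theorem 42 of the arXiv version]{LM} states that
\[
\frac{\calD(M)}n\to\sup_{Q\succeq0}\Big\{\calD(\theta Q^{1/2}\xi)-\frac{\theta^2}4\Tr Q^2\Big\}.
\]
By Lemma~\ref{lem:iso} this equals $d\sup_{q\ge0}\{\psi(\theta^2q)-\theta^2q^2/4\}$. The function in braces is nonincreasing for $q\ge1$, because $F\le1$.

For clustering, let $\eta\sim\calN(0,I_d)$ be a row of $G$. For $x\in\{\xi,\eta\}$ write $\Psi_x(A)=\calD(A^{1/2}x)$ and $\calM_x(A)=\E\hat x\hat x^\dagger$, where $\hat x=\E[x\mid A^{1/2}x+Z]$. Miolane's formula~\cite[\S2.7]{Mio}, valid for i.i.d.\ rows with finite invertible covariance, states that
\begin{equation}\label{eq:miolane}
\frac{\calD(M)}n\to\sup\Big\{\Psi_\eta(\alpha\beta Q')+\alpha\Psi_\xi(\beta Q)-\frac{\alpha\beta}2\Tr QQ'\Big\},
\end{equation}
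where the supremum is over pairs $Q,Q'\succeq0$ with $Q=\calM_\eta(\alpha\beta Q')$ and $Q'=\calM_\xi(\beta Q)$. We have $\Psi_\eta(A)=\frac12\Tr[A-\log(I+A)]$ and $\calM_\eta(A)=A(I+A)^{-1}$. Hence, at such a pair, $Q\prec I$ and $\alpha\beta Q'=Q(I-Q)^{-1}$, and the expression in braces is $\alpha\Psi_\xi(\beta Q)-\frac12\Tr g(Q)$. By Lemma~\ref{lem:iso} this is at most $d\max\Phi$. Conversely, a maximizer $q$ of $\Phi$ satisfies $\alpha\beta F(\beta q)=q/(1-q)$, including when $q=0$. So $(qI,F(\beta q)I)$ is an admissible pair, and it attains $d\max\Phi$.

Since $\Phi(0)=0$, the limit vanishes exactly when $\Phi\le0$. In the symmetric models this says that $\psi(t)\le t^2/(4\theta^2)$ for all $t>0$. For clustering it says that $g^{-1}(2\alpha\psi(t))\le t/\beta$ for $0<t<\beta$, an inequality which is automatic for $t\ge\beta$. In both cases the condition is $\theta\le\theta_c$. Letting $t\to0$ in the infima that define $\theta_c$ gives $\theta_c\le1$.
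\end{proof}

Let $N$ be the number of rows of $\Xi$, so that $N=n$ or $N=m$. For an independent copy $\Xi'$, define the overlap $R=\Xi^\dagger\Xi'/N$.

\begin{lemma}\label{lem:local}
For each $\delta>0$ we have $\Pr[\|R\|_F>\delta]=\e^{-\Omega(N)}$. For each $c\in(0,1)$ there is a $\delta>0$ such that
\[
\sup_N\E\big[\e^{cN\|R\|_F^2/2}\,\one_{\|R\|_F\le\delta}\big]<\infty .
\]
\end{lemma}

\begin{proof}
For two partitions $\sigma,\sigma'$, let $\Omega_{ij}=|\sigma^{-1}(i)\cap\sigma'^{-1}(j)|$ and $\omega=k\Omega/N$. Then $\omega$ is doubly stochastic and $R=\omega-\J/k$. A given table $\Omega$ has probability $(N/k)!^{2k}/(N!\prod\Omega_{ij}!)$. Put $K(\omega)=\frac1k\sum\omega_{ij}\log(k\omega_{ij})$. By Stirling's formula this probability is at most $N^{O(1)}\e^{-NK(\omega)}$ for every $\omega$, and at most $CN^{-d^2/2}\e^{-NK(\omega)}$ if all $\omega_{ij}\ge1/(2k)$. The function $K$ is continuous and positive away from $\J/k$, which gives the first claim. Near $\J/k$ we have $K(\omega)=(1+O(\|R\|_F))\|R\|_F^2/2$. For small $\delta$ the expectation is therefore at most a constant times a Riemann sum, of mesh $O(N^{-1/2})$, for a convergent Gaussian integral over $\R^{d^2}$.

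In sparse PCA, let $z$ be the size of the intersection of the two supports. Given $z$, the variable $\gamma NR$ is a sum of $z\le N$ independent signs, so Hoeffding's inequality gives the first claim. Fix $c<c'<1$. If $z\le\gamma^2N/c'$, the sub-Gaussian bound for such a sum gives $\E[\e^{cNR^2/2}\mid z]\le(1-c/c')^{-1/2}$. Since $z$ is hypergeometric with mean $\gamma^2N$, larger values of $z$ have probability $\e^{-\Omega(N)}$. They contribute at most $\e^{\delta^2N/2-\Omega(N)}$, which is bounded for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:H}
In each of the three models, \textup{(H2)} and \textup{(H3)} hold whenever $\theta<1$, with $\Lambda(1)=-\frac{d^2}2\log(1-\theta^2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:forms}, $u_{12}=\theta^2n\|R\|_F^2/2$ in the symmetric models, and $u_{12}=\alpha\beta\Tr(R^\dagger G^\dagger G')$ for clustering. In the symmetric models (H2) is Lemma~\ref{lem:local}, with $c=p\theta^2<1$ and $\eps=\theta^2\delta^2/2$.

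For clustering, choose $p>1$ and $c$ with $p^2\theta^2<c<1$. Note that $n\alpha^2\beta^2=m\theta^2$. If $\|R\|_F\le\delta$ and $\delta$ is small enough, a Gaussian integral gives
\[
\E[\e^{pu_{12}}\mid R]=\det\big(I-p^2\alpha^2\beta^2RR^\dagger\big)^{-n/2}\le\e^{cm\|R\|_F^2/2}.
\]
By Lemma~\ref{lem:local}, the event $\|R\|_F\le\delta$ contributes $O(1)$ to (H2). Its complement contributes at most $\e^{p\eps n-\Omega(n)}$, which is bounded if $\eps$ is small in terms of $\delta$.

For (H3), condition on the factors of $M^1$ and $M^2$. The $N\times2d$ matrix $B=(\Xi^1,\Xi^2)$ has bounded entries, and $B^\dagger B/N\to I_{2d}$ in probability. We claim that the conditional law of $B^\dagger\Xi^3/\sqrt N$ tends to that of a standard Gaussian matrix. For partitions, the columns of $B$ sum to zero, and the rows of $\Xi^3$ are a random permutation of a fixed list with mean zero and identity covariance. So the claim follows from Hoeffding's combinatorial central limit theorem~\cite{Hoe}, applied to each linear functional. For sparse PCA, condition also on the support $S$ of $\Xi^3$. The rows $b_i$ of $B$ satisfy $(\gamma N)^{-1}\sum_{i\in S}b_ib_i^\dagger\to I_2$ in probability, and the central limit theorem for independent signs applies. For clustering, $(G^1,G^2)^\dagger G^3/\sqrt n$ is conditionally Gaussian, is independent of $\Xi^3$, and has covariance tending to the identity.

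Hence (H3) holds. With $Z,Z'$ independent standard Gaussian $d\times d$ matrices, $\nu$ is the law of $\theta^2\|Z\|_F^2/2$ in the symmetric models and of $\theta\Tr Z^\dagger Z'$ for clustering. Accordingly $\Lambda(z)$ is $-\frac{d^2}2\log(1-z\theta^2)$ or $-\frac{d^2}2\log(1-z^2\theta^2)$.
\end{proof}

\subsection{Location of the thresholds}

We now prove part (1) of Theorems~\ref{thm:pca}--\ref{thm:LR}. Let $\hat M=\E[M\mid X]$. By~\eqref{eq:immse} and the monotonicity of its right side, for every $r>1$,
\begin{equation}\label{eq:sandwich}
\calD(M)\le\frac12\,\E\|\hat M\|^2\le\frac{\calD(\sqrt r\,M)}{r-1}.
\end{equation}

\paragraph{Below the threshold.}
If $\theta<\theta_c$, then $t_0M$ is still below the threshold for some $t_0>1$. So (H1) holds by Proposition~\ref{prop:KL}, while (H2) and (H3) hold by Lemma~\ref{lem:H}. Theorem~\ref{thm:general} gives the limit laws in Theorem~\ref{thm:LR}(1). Mutual contiguity follows from Le Cam's first lemma, and the optimal error from the Neyman--Pearson lemma. In particular detection is impossible. Also $\E\|\hat M\|^2=o(n)$ by~\eqref{eq:sandwich}. Any estimator $\tilde M$ with $\E\|\tilde M\|^2=O(n)$ therefore has $\E\inner{M}{\tilde M}=\E\inner{\hat M}{\tilde M}=o(n)$.

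\paragraph{Above the threshold.}
If $\theta>\theta_c$, then $\calD(M)=\Omega(n)$. By~\eqref{eq:sandwich}, $\E\inner{M}{\hat M}=\E\|\hat M\|^2=\Omega(n)$. Since also $\E\|\hat M\|^2\le\E\|M\|^2=O(n)$, the estimator $\hat M$ achieves reconstruction.

For detection, note that the possible values of $\Xi$ differ by permutations of the rows, together with sign changes in sparse PCA. These operations preserve $L$ and the law of the noise. So under $\P$ the conditional law of $\log L$ given $\Xi$ does not depend on $\Xi$, and it has mean $\calD(M)$. Given $\Xi$, the matrix $X$ is Gaussian, and its covariance has bounded operator norm: the norm is $1$ in the symmetric models and $1+\alpha\beta$ for clustering. As $\nabla\log L=\hat M$, the Gaussian Poincar\'e inequality bounds the variance of $\log L$ by $C\,\E\|\hat M\|^2=O(n)$. Thus the event $\{\log L\ge\calD(M)/2\}$ has $\P$-probability tending to $1$. Its $\Q$-probability is $\e^{-\Omega(n)}$ by Markov's inequality. \qed

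\medskip
The next lemma will give Theorem~\ref{thm:LR}(2) in each model.

\begin{lemma}\label{lem:crit}
Suppose that at $\theta=1$ we have $\Phi(q)<0$ for all $q>0$. Then $\theta_c=1$, and at $\theta=1$ detection is possible and reconstruction is impossible.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:KL} gives $\theta_c=1$. For $t<1$, the map $X\mapsto tX+\sqrt{1-t^2}\,W'$, with fresh noise $W'$, preserves $\Q$ and replaces the signal $M$ by $tM$. So the optimal testing error at $\theta=1$ is at most the error at any $\theta<1$. By Theorem~\ref{thm:LR}(1), the limit of the latter tends to $0$ as $\theta\uparrow1$. Hence detection is possible.

Let $\Phi_r$ be the potential for the signal $\sqrt r\,M$, where $r>1$, and let $q_r$ maximize it. Since $\psi'\le\frac12$, we have $0\le\Phi_r(q_r)\le\Phi(q_r)+C(r-1)q_r$. The hypothesis forces $q_r\to0$ as $r\downarrow1$, and then $\max\Phi_r=o(r-1)$. Proposition~\ref{prop:KL} and~\eqref{eq:sandwich} now give $\E\|\hat M\|^2=o(n)$.
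\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EJ}]
Pick $\beta'\in(\beta,\beta_c)$. The divergence is monotone in $\beta$, so it is $o(n)$ at $\beta'$, which is (H1). Suppose that $\alpha\beta'^2>1$. Then, in the planted model at $\beta'$, the top singular value of $X/\sqrt n$ exceeds $1+\sqrt\alpha$ by a positive constant with high probability~\cite{BGN}. This event has null probability $\e^{-\Omega(n)}$, contradicting~\eqref{eq:entropy}. Hence $\theta^2:=\alpha\beta^2<1$.

Let $R=U^\dagger U'/m$. Bernstein's inequality gives $\Pr[|R|\ge x]\le2\e^{-mx^2/(2+Cx)}$, which implies both claims of Lemma~\ref{lem:local}. We have $u_{12}=\beta(m/n)R\,V^\dagger V'$, and $V^\dagger V'$ is a sum of $n$ i.i.d.\ bounded centered variables of variance one. So for $|R|\le\delta$,
\[
\E[\e^{pu_{12}}\mid R]\le\exp\big((1+O(\delta)+o(1))\,p^2\theta^2mR^2/2\big).
\]
Now (H2) follows as in Lemma~\ref{lem:H}. The Lindeberg theorem gives (H3), with $\nu$ the law of $\theta ZZ'$ for independent standard Gaussians $Z,Z'$. Apply Theorem~\ref{thm:general}.
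\end{proof}

\subsection{Sparse PCA}

We prove Theorem~\ref{thm:pca}(2). The point is to fix the amplitude $a=\sqrt{t/\gamma}$ of the nonzero entries while $\gamma$ varies. The likelihood ratio of the scalar channel is then $1+\gamma U_a$, where $U_a=\e^{-a^2/2}\cosh(aZ)-1$ has mean zero, exceeds $-1$, and does not depend on $\gamma$. Since
\[
(1+x)\log(1+x)-x=x^2\int_0^1\frac{1-s}{1+sx}\,\dd s ,
\]
we obtain
\[
\lambda_c(\gamma)^{-2}=\sup_{a>0}K_a(\gamma),\qquad
K_a(\gamma):=\frac{4\psi_\gamma(\gamma a^2)}{\gamma^2a^4}=\frac4{a^4}\,\E\int_0^1\frac{(1-s)\,U_a^2}{1+s\gamma U_a}\,\dd s .
\]
The integrand is convex in $\gamma$ and is at most $U_a^2$. So each $K_a$ is convex and continuous on $(0,1]$, and $\lambda_c^{-2}$ is convex and lower semicontinuous. It is finite, because $\psi_\gamma(t)\le t/2$ and $\psi_\gamma(t)\sim t^2/4$ at $0$. It is at least $1$ by Proposition~\ref{prop:KL}.

The channel with $\gamma=1$ is the channel with $k=2$. By~\eqref{eq:Fbound} it has $\psi(t)<t^2/4$, so $K_a(1)<1$ for all $a$, and $\lambda_c(1)=1$. Thus the convex function $\lambda_c^{-2}$ attains its minimum value $1$ at $\gamma=1$. The set where it equals $1$ is an interval with right endpoint $1$, closed in $(0,1]$, and to the left of this interval the function is strictly decreasing. Theorem~1 of~\cite{BMVVX} shows that the threshold is less than $1$ at $\gamma=0.054$ and equals $1$ for $\gamma\ge0.6$. So the interval is $[\gamma^*,1]$ with $0.054<\gamma^*\le0.6$.

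If $\gamma>\gamma^*$, then $K_a(\gamma^*)\le1$, $K_a(1)<1$ and convexity give $K_a(\gamma)<1$ for all $a$. This is the hypothesis of Lemma~\ref{lem:crit}. \qed

\subsection{Submatrix Localization}

At $\theta=1$ we have $2\Phi'(q)=F_k(q)-q$. For $k\le4$ this is negative for all $q>0$ by~\eqref{eq:Fbound}, so Lemma~\ref{lem:crit} applies. For $k\ge5$ it is positive for small $q>0$, by the expansion in Theorem~\ref{thm:ode}. Then $\max\Phi>0$, and $\theta_c<1$ by Proposition~\ref{prop:KL}. This proves Theorem~\ref{thm:sub}(2). \qed

\subsection{Gaussian Mixture Clustering}

\subsubsection{Comparison with the spectral threshold}

Let $\theta=1$, so that $\beta=1/\sqrt\alpha$, and put $t=\beta q<1/\sqrt\alpha$. Then
\[
2\Phi'(q)=\sqrt\alpha\,\Big(F_k(t)-\frac t{1-\sqrt\alpha\,t}\Big).
\]
If $k\le4+2\sqrt\alpha$, then~\eqref{eq:Fbound} and the inequality $\e^y\le1/(1-y)$ for $y<1$ give
\[
F_k(t)<\int_0^t\e^{2\sqrt\alpha\,x}\,\dd x\le\int_0^t\frac{\dd x}{(1-\sqrt\alpha\,x)^2}=\frac t{1-\sqrt\alpha\,t}\,.
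\]
So $\Phi(q)<0$ for $q>0$, and Lemma~\ref{lem:crit} applies. If $k>4+2\sqrt\alpha$, then
\[
F_k(t)-\frac t{1-\sqrt\alpha\,t}=\Big(\frac{k-4}2-\sqrt\alpha\Big)t^2+o(t^2)
\]
is positive for small $t$. Then $\max\Phi>0$ and $\theta_c<1$. This proves Theorem~\ref{thm:gmm}(2), and completes the proof of Theorem~\ref{thm:LR}(2). \qed

\subsubsection{Many clusters}

We prove Theorem~\ref{thm:gmm}(3). Put $\ell=\log k$ and $D(s)=d\,\psi_k(s/k)$, so that
\[
\rho_c=\frac dk\,\inf_{s>0}\varrho(s),\qquad\varrho(s)=\frac s{g^{-1}(2\alpha D(s)/d)}\,.
\]
The channel at $t=s/k$ is the projection onto $\one^\perp$ of $Y=\sqrt s\,e_j+Z\in\R^k$, with $j$ uniform. The discarded component is independent of everything else. Let
\begin{equation}\label{eq:weights}
w_i=\e^{\sqrt s\,Y_i-s/2},\qquad T=\sum_{i=1}^kw_i,\qquad p_i=\frac{w_i}T .
\end{equation}
Then $p$ is the posterior law of $j$, and $Y$ has density $T/k$ with respect to $\calN(0,I_k)$. Given $j$, the weights are independent, $w_i$ has mean $1$ for $i\ne j$, and $w_j$ is distributed as $w=\exp(\calN(s/2,s))$. We have $D(s)\le\E\log(T/k)$ and $F_k(s/k)=(k\,\E p_j-1)/d$. Applying Jensen's inequality to the weights with $i\ne j$ gives
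\begin{equation}\label{eq:jensen}
D(s)\le\E\log\Big(1+\frac wk\Big),\qquad F_k(s/k)\ge\E\frac w{w+k}-\frac1k .
\end{equation}

For $0<b<2$ define
\[
\zeta(b)=\max_{0<r\le1}\Big(r-\frac{b(r+r^2)}2\Big)=\begin{cases}1-b&b\le2/3\\(2-b)^2/(8b)&b\ge2/3 .\end{cases}
\]
This function decreases continuously and strictly from $1$ to $0$. We claim that, for fixed $b$,
\begin{equation}\label{eq:Dbounds}
D(s)\le C_b\,s^2k^{-\zeta(b)}\quad\text{for all }s\le b\ell,\qquad\qquad D(b\ell+1)\ge k^{-\zeta(b)-o(1)} .
\end{equation}
For $s\le1$, \eqref{eq:Fbound} gives $F_k(t)\le t\e^{kt}$ and hence $D(s)\le s^2\e^s/(4k)$. For $1\le s\le b\ell$, use~\eqref{eq:jensen} together with $\log(1+y)\le y^r/r$ and $\E w^r=\e^{s(r+r^2)/2}$, at the optimal $r$. This proves the first bound. For the second, take $s=b\ell$ and $y=\min(1,3b/2)$. Then
\[
\E\frac w{w+k}\ge\frac{k^{y-1}}2\Pr[w\ge k^y]=k^{y-1-(y-b/2)^2/(2b)-o(1)}=k^{-\zeta(b)-o(1)},
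\]
which dominates $1/k$. Since $F_k$ is nondecreasing, $D(b\ell+1)\ge\frac d{2k}F_k(b\ell/k)$, and the second bound follows from~\eqref{eq:jensen}.

As $g^{-1}(y)\le\sqrt{2y}$, the first bound in~\eqref{eq:Dbounds} implies, for some $c_b>0$,
\begin{equation}\label{eq:smalls}
\varrho(s)^2\ge c_b\,k^{1+\zeta(b)}/\alpha\qquad\text{for all }s\le b\ell .
\end{equation}

\paragraph{The case $\alpha=k^{a+o(1)}$ with $1<a<2$.}
Let $b^*$ solve $\zeta(b^*)=a-1$. This is the limit stated in the theorem. If $b<b^*$, then~\eqref{eq:smalls} gives $\varrho(s)\ge k^{\Omega(1)}$ for $s\le b\ell$, and $\varrho(s)\ge s\ge b\ell$ for larger $s$. If $b^*<b<2$, then $\alpha D(b\ell+1)/d\to\infty$ by~\eqref{eq:Dbounds}, so $\varrho(b\ell+1)\sim b\ell$. Hence $\rho_c\sim b^*\ell$.

\paragraph{The case $\alpha\le k^{1+o(1)}$.}
The mutual information of the channel is at most $\ell$, so $D(s)\ge D_0(s):=\frac d{2k}s-\ell$. Define $\varrho_0$ like $\varrho$, with $D_0$ in place of $D$, on the set where $D_0>0$. For $\beta>0$, the inequality $k\beta\le\inf\varrho_0$ says that $\alpha\beta q-g(q)\le2\alpha\ell/d$ for all $q\in[0,1)$. Since $\max_q\{xq-g(q)\}=x-\log(1+x)$, it follows that $\frac dk\inf\varrho_0=\rho_*$. Therefore $\rho_c\le\rho_*$.

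The solution of $x-\log(1+x)=y$ satisfies $x\le\sqrt{2y}+y$, and $x\sim\sqrt{2y}$ as $y\to0$. Thus $\rho_*\le2\sqrt{d\ell/\alpha}+2\ell$ always, and $\rho_*\sim2\sqrt{k\ell/\alpha}$ when $\alpha=o(k/\ell)$.

For the lower bound, fix $\eps\in(0,1)$ and let $b=2-\eps$. On $s\le b\ell$, \eqref{eq:smalls} and the bound on $\rho_*$ show that $\varrho(s)/\rho_*\to\infty$ uniformly. For $s\ge b\ell$ and large $k$, \eqref{eq:jensen} gives
\[
D(s)\le(s/2-\ell)_++\sqrt s+\log2\le(1+\eps)\frac s2-\ell+\sqrt s+\log2\le D_0\big((1+2\eps)s\big).
\]
So $\varrho(s)\ge\inf\varrho_0/(1+2\eps)$ on this range. Hence $\rho_c\ge\rho_*/(1+2\eps)$ for large $k$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Let $M,M',M''$ be independent copies of the signal, independent of $W$. For $s\in[0,1]$ put
\[
L_s(x\mid M')=\e^{s\inner{M'}{x}-s^2\|M'\|^2/2},\qquad L_s(x)=\E_{M'}L_s(x\mid M').
\]
Thus $L_s$ is the likelihood ratio of $sM+W$ against $W$, and $L_1=L$. With $\eps$ as in (H2), let
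\[
H_s(M,x)=\E_{M'}\big[L_s(x\mid M')\,\one_{\inner{M}{M'}>\eps n}\big].
\]

\paragraph{Step 1: large overlaps are negligible.}
Fix $s\in(0,1]$ and put $\delta=s(t_0-1)\eps/2$. We claim that for every $t\in[0,1]$,
\begin{equation}\label{eq:far}
\Pr\big[H_s(M,tM+W)>\e^{-\delta n}\big]\to0 .
\end{equation}
Indeed, $L_s(t_0M+W\mid M')=\e^{s(t_0-t)\inner{M}{M'}}L_s(tM+W\mid M')$, so
\[
L_s(t_0M+W)\ge\e^{2\delta n}H_s(M,tM+W).
\]
By Markov's inequality, the event $\{L_s>\e^{\delta n}\}$ has $\Q$-probability at most $\e^{-\delta n}$. By~\eqref{eq:entropy}, its probability under the law of $t_0M+W$ is at most $(\calD(t_0M)+\log2)/(\delta n)$. This tends to $0$ by (H1), which proves~\eqref{eq:far}.

\paragraph{Step 2: planting multiplies the likelihood ratio by a constant.}
We claim that for $s,t\in[0,1]$,
\begin{equation}\label{eq:shift}
L_s(tM+W)-\e^{\Lambda(st)}L_s(W)\to0\quad\text{in probability.}
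\end{equation}
We may assume $s>0$. Write $u=\inner{M}{M'}$, so that $L_s(tM+W)=\E_{M'}[\e^{stu}L_s(W\mid M')]$. For $K>0$ let $h(u)=\e^{st\min(u,K)}$. Then
\[
0\le L_s(tM+W)-\E_{M'}\big[h(u)L_s(W\mid M')\big]\le H_s(M,tM+W)+\E_{M'}\big[\e^u\one_{K<u\le\eps n}L_s(W\mid M')\big].
\]
The first term on the right tends to $0$ in probability by~\eqref{eq:far}. The second has expectation $O(\e^{-(p-1)K})$, uniformly in $n$, by (H2). Also $\int h\,\dd\nu\to\e^{\Lambda(st)}$ as $K\to\infty$, and $\E L_s(W)=1$. So it is enough to fix $K$, put $\bar h=h-\int h\,\dd\nu$, and show that
\[
A:=\E_{M'}\big[\bar h(u)L_s(W\mid M')\big]\to0\quad\text{in probability.}
\]

Let $\chi(M',x)$ be the indicator of $\{H_s(M',x)\le\e^{-\delta n}\}$. Define $A'$ like $A$, with the factor $\chi(M',W)$ inserted in the expectation. By a change of measure and~\eqref{eq:far} with $t=s$,
\[
\E|A-A'|\le\|\bar h\|_\infty\Pr\big[H_s(M',sM'+W)>\e^{-\delta n}\big]\to0 .
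\]
Next let $\Gamma(M',M'')=\E_M\big[\bar h(\inner{M}{M'})\,\bar h(\inner{M}{M''})\big]$. It is bounded by $\|\bar h\|_\infty^2$, and it tends to $0$ in probability by (H3). Expanding the square and averaging over $M$ first, we get
\[
\E A'^2\le\E\big[|\Gamma|\,L_s(W\mid M')\,\chi(M',W)\,L_s(W\mid M'')\big].
\]
Split according to the size of $u'=\inner{M'}{M''}$. On $u'>\eps n$, average over $M''$ and use the definition of $\chi$. On $u'\le\eps n$, drop $\chi$ and average over $W$. This gives
\[
\E A'^2\le\|\bar h\|_\infty^2\,\e^{-\delta n}+\E\big[|\Gamma|\,\e^{s^2u'}\one_{u'\le\eps n}\big].
\]
The last term tends to $0$ by (H2) and H\"older's inequality. This proves~\eqref{eq:shift}.

\paragraph{Step 3: the limit is lognormal.}
Let $s,t$ range over the rationals in $[0,1]$, and put $c(s,t)=\Lambda(st)$, which is a smooth function. Each $L_t(W)$ has mean one. So every subsequence has a further subsequence along which $(L_t(W))_t$ converges in law to some nonnegative family $(\mathsf L_t)_t$. Let $\phi$ be a continuous, compactly supported function of finitely many coordinates, including the coordinate $t$. By the definition of $L_t$,
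\[
\E\big[L_t(W)\,\phi\big((L_s(W))_s\big)\big]=\E\,\phi\big((L_s(tM+W))_s\big).
\]
Passing to the limit with~\eqref{eq:shift} gives
\begin{equation}\label{eq:bias}
\E\big[\mathsf L_t\,\phi(\mathsf L)\big]=\E\,\phi\big((\e^{c(s,t)}\mathsf L_s)_s\big).
\end{equation}
Both sides define finite measures, so~\eqref{eq:bias} extends to all nonnegative Borel $\phi$. Taking $\phi=\one_{\mathsf L_t=0}$ shows that $\mathsf L_t>0$ almost surely. We may thus define $Y_t=\log\mathsf L_t+c(t,t)/2$, and we have $Y_0=0$.

For $f\ge0$, apply~\eqref{eq:bias} to $\e^{-Y_s}f(Y_1)$ to get
\[
\E\big[\e^{Y_t-Y_s}f(Y_1)\big]=\e^{c(t,t)/2-c(s,t)}\,\E\big[\e^{-Y_s}f(Y_1+c(t,1))\big].
\]
The case $t=s$ of this identity, applied to a translate of $f$, evaluates the expectation on the right. The result is
\begin{equation}\label{eq:incr}
\E\big[\e^{\pm\Delta}f(Y_1)\big]=\e^{v/2}\,\E f(Y_1\pm b),
\end{equation}
where
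\[
\Delta=Y_t-Y_s,\qquad v=c(t,t)-2c(s,t)+c(s,s),\qquad b=c(t,1)-c(s,1).
\]
The minus sign comes from exchanging $s$ and $t$. By linearity, \eqref{eq:incr} holds for all bounded complex $f$.

Let $t-s=1/J$ for an integer $J$, so that $v=O(J^{-2})$ and $b=O(J^{-1})$. Taking $f=1$ gives $\E\cosh\Delta-1=O(J^{-2})$. Since $|\sinh y-y|\le\cosh y-1$, for $f(y)=\e^{\mathrm izy}$ we obtain
\[
\E[\Delta f(Y_1)]=\E[\sinh(\Delta)f(Y_1)]+O(J^{-2})=b\,\E f'(Y_1)+O(J^{-2}).
\]
Sum over the $J$ consecutive increments from $0$ to $1$ and let $J\to\infty$. This yields $\E[Y_1f(Y_1)]=\Lambda(1)\,\E f'(Y_1)$. So the characteristic function $\varphi$ of the integrable variable $Y_1$ solves $\varphi'(z)=-\Lambda(1)z\varphi(z)$, and $Y_1\sim\calN(0,\Lambda(1))$.

The limit does not depend on the subsequence, which proves the claim under $\Q$. The claim under $\P$ follows from~\eqref{eq:shift} with $s=t=1$. \qed

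\subsection{Proof of Theorem~\ref{thm:ode}}

Let $s=kt$ and use the notation~\eqref{eq:weights}. Put $S_r=\sum_i(p_i-1/k)^r$. The posterior mean of $\xi$ is $\sqrt k\,(p-\one/k)$, and its posterior covariance is $k(\diag p-pp^\dagger)$. Thus $F_k=k\,\E S_2/d$. Expanding around $\one/k$,
\[
\Tr(\diag p-pp^\dagger)^2=\sum_ip_i^2-2\sum_ip_i^3+\Big(\sum_ip_i^2\Big)^2=\frac d{k^2}+\Big(1-\frac4k\Big)S_2-2S_3+S_2^2 .
\]
By~\eqref{eq:second}, for every $k\ge2$,
\begin{equation}\label{eq:exact}
F_k'=1+(k-4)F_k+\frac{k^2}d\,\E\big[S_2^2-2S_3\big].
\end{equation}
For $t\le1$ we have $\|p-\one/k\|\le C_k\sqrt t\,(1+\|Z\|)$. So the last term is $O(t^{3/2})$, and the expansion at $t=0$ follows. For $k=2$, \eqref{eq:second} gives directly $F_2'=\E(1-\hat\xi^2)^2\le1-F_2$, where $\hat\xi\in[-1,1]$ is the posterior mean. Hence $F_2(t)\le1-\e^{-t}<t$.

For $k\ge3$ we will prove that
\begin{equation}\label{eq:skew}
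\E S_2^2\le\frac{k-1}{k-2}\,\E S_3 .
\end{equation}
The left side is positive, and $\frac{k-1}{k-2}\le2$ with strict inequality for $k\ge4$. So~\eqref{eq:exact} and~\eqref{eq:skew} give the differential inequality. Integrating it from $F_k(0)=0$ gives~\eqref{eq:Fbound}; for $k=3$ it gives $F_3(t)\le1-\e^{-t}<t$.

\paragraph{Removing the normalization.}
Let $\E_0$ denote expectation when $Y\sim\calN(0,I_k)$. Under $\E_0$ the $w_i$ are i.i.d.\ lognormal with mean one. Put $A_r=\sum_i(w_i-T/k)^r$, so that $S_r=A_r/T^r$. Since the planted law of $Y$ has density $T/k$,
\[
k\,\E S_3=\E_0\frac{A_3}{T^2}=\int_0^\infty z\,\E_0\big[A_3\e^{-zT}\big]\,\dd z,\qquad
k\,\E S_2^2=\E_0\frac{A_2^2}{T^3}=\int_0^\infty\frac{z^2}2\,\E_0\big[A_2^2\e^{-zT}\big]\,\dd z .
\]
Fubini's theorem applies because $|A_3|\le T^3$ and $\E_0T<\infty$.

Let $\phi(z)=\E_0\e^{-zw_1}$. Under the tilted law $\E_z$, with density $\e^{-zT}/\phi(z)^k$, the $w_i$ remain i.i.d., and their cumulants are $\kappa_r(z)=(-1)^r(\log\phi)^{(r)}(z)$. The classical formulas for the central moments of a sample read
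\[
\E_zA_3=\frac{(k-1)(k-2)}k\,\kappa_3,\qquad\E_zA_2^2=(k^2-1)\,\kappa_2^2+\frac{(k-1)^2}k\,\kappa_4 .
\]
With $I_1=\int_0^\infty z\phi^k\kappa_3\,\dd z$, we therefore have
\begin{equation}\label{eq:moments}
k\,\E S_3=\frac{(k-1)(k-2)}k\,I_1,\qquad
k\,\E S_2^2=\int_0^\infty\frac{z^2}2\,\phi^k\Big((k^2-1)\kappa_2^2+\frac{(k-1)^2}k\kappa_4\Big)\dd z .
\end{equation}

\paragraph{The cumulant inequality.}
Thorin~\cite{Tho} proved that every lognormal law is a generalized gamma convolution; see also~\cite{Bon}. This means that there are $a_0\ge0$ and a nonnegative measure $U$ on $(0,\infty)$ with
\[
\log\phi(z)=-a_0z-\int\log(1+z/x)\,U(\dd x),\qquad z\ge0 .
\]
Hence $\kappa_1=a_0+\int(z+x)^{-1}U(\dd x)$, and $\kappa_r=(r-1)!\int(z+x)^{-r}U(\dd x)$ for $r\ge2$. All these cumulants are nonnegative, and
\begin{equation}\label{eq:cum}
\kappa_2^2\le\tfrac12\,\kappa_1\kappa_3,\qquad z^2\kappa_3\le2\kappa_1\le2 .
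\end{equation}
The first inequality is Cauchy--Schwarz, and the last uses $\kappa_1(z)\le\kappa_1(0)=1$.

Let $I_2=\int_0^\infty z^2\phi^k\kappa_1\kappa_3\,\dd z$. It is nonnegative, and by~\eqref{eq:cum} it is at most $2\int_0^\infty\phi^k\kappa_1\,\dd z=2/k$. We have $\kappa_3'=-\kappa_4$ and $(\phi^k)'=-k\kappa_1\phi^k$. Moreover $z^2\phi^k\kappa_3$ vanishes at $0$ and, by~\eqref{eq:cum}, at $\infty$. Integration by parts gives
\[
\int_0^\infty\frac{z^2}2\,\phi^k\kappa_4\,\dd z=I_1-\frac k2\,I_2 .
\]
Substituting this and the first inequality of~\eqref{eq:cum} into~\eqref{eq:moments}, we find
\[
k\,\E S_2^2\le\frac{k^2-1}4\,I_2+\frac{(k-1)^2}k\Big(I_1-\frac k2I_2\Big)=\frac{(k-1)^2}k\,I_1-\frac{(k-1)(k-3)}4\,I_2\le\frac{(k-1)^2}k\,I_1 .
\]
By~\eqref{eq:moments}, the last expression equals $\frac{k-1}{k-2}\,k\,\E S_3$. This proves~\eqref{eq:skew}, and with it the theorem. \qed

\end{document}
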